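\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Multiplicative assignment with upgrades via Hall's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Armbruster, Rohwedder, Weltge, Wiese, and Zhang proved that the natural LP-relaxation of the multiplicative assignment problem with upgrades always has an optimal integral vertex, and that one can be found in polynomial time. We give a short proof of their theorem. We scale an optimal LP-solution to an $N$-regular multigraph, sort the ends of its edges, and keep every $N$th one. By Hall's theorem, this sample can be turned into a perfect matching at no extra cost.

Earlier arguments first eliminate nested cost intervals and then decompose the objective into concave functions of coverage counts. Our proof needs neither step. It also gives the known sufficient condition for all optimal vertices to be integral, and it still applies if a customer's demand depends on whether its supplier is upgraded.
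\end{abstract}

\section{Introduction}

Suppose that each customer in a set $J$ has to be served by a supplier of its own from a set $I$. Customer $j$ needs $d_j\ge 0$ units of a good. Supplier $i$ charges $c_i$ per unit, or only $b_i\in[0,c_i]$ if it has been \emph{upgraded}. In the \emph{multiplicative assignment problem with upgrades}, we may upgrade up to $k$ suppliers, and we look for the cheapest way to serve all customers.

Armbruster, Rohwedder, Weltge, Wiese, and Zhang~\cite{ARWWZ} introduced this problem and solved it in polynomial time, although upgrading greedily can fail. In particular, they settled a question left open by Damerius, Kling, Li, Xu, and Zhang~\cite{DKLXZ} on shortening $k$ jobs so as to minimize the total completion time.

Their starting point is a matching formulation. Join each supplier to each customer by a red edge, which stands for upgraded service, and a blue edge, which stands for regular service. The task is to find a cheapest perfect matching with at most $k$ red edges. The bound on the red edges creates fractional vertices in the matching polytope, and these can be optimal. The main theorem of~\cite{ARWWZ} says that some integral vertex is optimal nevertheless, and that it can be computed efficiently.

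\subsection{Our contribution}

We prove this theorem using only the rearrangement inequality and Hall's theorem. An optimal LP-solution with denominator $N$ is an $N$-regular multigraph. We list the suppliers of its red edges from expensive to cheap, followed by the suppliers of its blue edges from cheap to expensive, and we select every $N$th entry. A supplier may be selected twice, but moving a selected entry towards the boundary between the two colors never increases its cost. Any $q$ selected entries span more than $(q-1)N$ positions, and hence at least $q$ different suppliers. This is Hall's condition, so all repetitions can be removed for free. The same lemma handles the customers.

We know of two earlier arguments. Both view supplier $i$ as the interval $[b_i,c_i]$, and both have the following two steps in addition to the rounding itself:
\begin{itemize}
\item[(a)] an exchange argument, which rules out nested intervals among the fractionally upgraded suppliers;
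\item[(b)] a decomposition of the objective over the gaps between consecutive interval endpoints, in which the saving on each gap is a concave function of the number of upgraded intervals covering it.
\end{itemize}
The original proof~\cite[Section~3]{ARWWZ} writes a fractional vertex as a combination of two matchings, treats zero demands separately, and rebalances the two upgraded sets repeatedly. The shortest argument we know is due to Sui and Tang~\cite[Appendix~E]{ST}, who meet an equivalent optimization problem in their study of spectral risk scores. They use (b) to define a relaxation, carry out (a) by repeatedly shifting mass between nested intervals, and finish with systematic sampling. To obtain the theorem along this route, one also has to compare that relaxation with the matching LP.

Our proof keeps systematic sampling and replaces both (a) and (b) by the count above. It works directly on an optimal solution of the matching LP. It needs no formula for the cost of a set of upgrades, no auxiliary relaxation, and no iteration, and ties and zero demands require no special care.

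The equality case of the proof gives the second integrality theorem of~\cite{ARWWZ}: for distinct costs and distinct demands, \emph{all} optimal vertices are integral. Moreover, the proof of the main theorem never compares a red edge with a blue edge. It therefore extends to arbitrary non-negative rank-one cost matrices for the two colors (Section~\ref{sec:extensions}).

\subsection{Other related work}

\noindent\textbf{Rounding Along Sorted Lists.}
Selecting equally spaced entries of a list is systematic sampling, see Madow~\cite{Madow}. Sui and Tang~\cite{ST} apply it to the fractional upgrades, and the alternating redistribution in~\cite{ARWWZ} can be seen as the case of period two. Sorting a fractional assignment and then rounding it with an auxiliary bipartite matching is familiar from Shmoys and Tardos~\cite{ShT}. Knuth~\cite{Knuth} uses network flows to round a vector with respect to two orders at once. What we add is the arrangement of the two colors back to back, which makes Hall's condition automatic.

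\medskip
\noindent\textbf{Cardinality Constraints.}
Deciding whether a graph has a perfect matching with exactly $k$ red edges is possible in randomized polynomial time~\cite{MVV}, and a recent preprint~\cite{Du} announces a deterministic algorithm for bipartite graphs. Brank and Ho\v{c}evar~\cite{BH} show that an LP for stabbing intervals with $k$ points has an integral optimum, and they deduce that the optimal value is concave in $k$. We use none of these results.

\section{Basic definitions and LP-formulation}

An instance consists of suppliers $I$ with costs $0\le b_i\le c_i$, customers $J$ with demands $d_j\ge0$, where $|J|\le|I|$, and an integer $k$ with $0\le k\le|I|$. As in~\cite{ARWWZ}, we pad $J$ with customers of demand zero so that $|I|=|J|=n$. Statements about running times refer to rational input in binary encoding. We write $[m]=\{1,\dots,m\}$.

\paragraph{Bipartite matching.}
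Let $G$ be the bipartite multigraph on $I$ and $J$ that has, for every pair $(i,j)$, a \emph{red} edge of cost $b_id_j$ and a \emph{blue} edge of cost $c_id_j$. We call a perfect matching of $G$ \emph{feasible} if at most $k$ of its edges are red. We write $\cost(\cdot)$ for the cost of an edge or the total cost of a matching.

\paragraph{Linear program.}
With variables $x$ for the red edges and $y$ for the blue edges, the relaxation reads
\begin{alignat}{2}
\min\quad & \sum\nolimits_{i,j}(b_id_jx_{i,j}+c_id_jy_{i,j}) &&\notag\\
\text{s.t.}\quad & \sum\nolimits_{i}(x_{i,j}+y_{i,j})=1 &\qquad& \forall j\in J\notag\\
& \sum\nolimits_{j}(x_{i,j}+y_{i,j})=1 && \forall i\in I\notag\\
& \sum\nolimits_{i,j}x_{i,j}\le k &&\label{eq:budget}\\
& x,y\ge0. &&\notag
\end{alignat}
Let $P(k)$ be its feasible region and $\OPT$ its optimal value. The integral points of $P(k)$ are the incidence vectors of the feasible matchings. Each of them is a vertex, because $P(k)$ lies in the unit cube.

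\paragraph{Two classical facts.}
The \emph{rearrangement inequality}~\cite[Theorem~368]{HLP} states that if $\alpha_1\ge\dots\ge\alpha_m$ and $\beta_1\le\dots\le\beta_m$, then $\sum_t\alpha_t\beta_t\le\sum_t\alpha_t\beta_{\sigma(t)}$ for every permutation $\sigma$ of $[m]$.

\emph{Hall's theorem}~\cite{Hall} states that if a finite family of sets $(S_t)_{t\in T}$ satisfies $|\bigcup_{t\in U}S_t|\ge|U|$ for all $U\subseteq T$, then there is an injective map $f$ with $f(t)\in S_t$ for all $t\in T$. Such a map can be found in polynomial time by computing a maximum bipartite matching.

\section{Integral optimal vertices}\label{sec:integral}

This section contains our proofs of the following two results of Armbruster et al.

\begin{theorem}[\cite{ARWWZ}]\label{thm:main}
In every instance, some optimal vertex of $P(k)$ is integral, and such a vertex can be found in polynomial time.
\end{theorem}

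\begin{theorem}[\cite{ARWWZ}]\label{thm:all}
If the $2n$ costs $b_i,c_i$ are distinct and the $n$ demands $d_j$ are distinct, then all optimal vertices of $P(k)$ are integral.
\end{theorem}

We begin with Theorem~\ref{thm:main} and return to Theorem~\ref{thm:all} in Section~\ref{sec:all}. Let $(x,y)$ be an optimal vertex of $P(k)$. Its entries are rational, so let $N$ be a common denominator. Let $H$ be the multigraph with $Nx_{i,j}$ copies of the red edge and $Ny_{i,j}$ copies of the blue edge between $i$ and $j$. Every node of $H$ has degree $N$, the $nN$ edges of $H$ cost $N\cdot\OPT$ in total, and the number $R$ of red edges is at most $kN$.

\paragraph{Sorting.}
Call the positions $1,\dots,R$ \emph{red} and the positions $R+1,\dots,nN$ \emph{blue}. Write the supplier ends of the edges of $H$ into a list $i_1,\dots,i_{nN}$ and the customer ends into a list $j_1,\dots,j_{nN}$, in both cases with the ends of the red edges first. Every node occurs $N$ times in its list. Sort each of the four parts on its own, so that
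\begin{alignat}{2}
b_{i_1}&\ge\dots\ge b_{i_R}, &\qquad\qquad c_{i_{R+1}}&\le\dots\le c_{i_{nN}},\label{eq:suppliers}\\
d_{j_1}&\le\dots\le d_{j_R}, & d_{j_{R+1}}&\ge\dots\ge d_{j_{nN}}.\label{eq:customers}
\end{alignat}
Let $e_t$ be the edge of $G$ between $i_t$ and $j_t$ that has the color of position $t$. The rearrangement inequality, applied to each color, gives
\begin{equation}\label{eq:sorted}
\sum_{t=1}^{nN}\cost(e_t)\le N\cdot\OPT.
\end{equation}

\paragraph{Sampling.}
Partition the positions into the residue classes $T_p=\{p,p+N,\dots,p+(n-1)N\}$ for $p\in[N]$. Since $R\le kN$, each class contains at most $k$ red positions. The edges $e_t$ with $t\in T_p$ need not form a matching. We repair this with the following lemma, which is proved in Section~\ref{sec:lemma}.

\begin{lemma}[Sampling lemma]\label{lem:sampling}
Consider a list of length $nN$ in which each element of an $n$-element set $V$ occurs $N$ times. Cut the list into a left and a right part, either of which may be empty. For every $p\in[N]$ there is a bijection $f:T_p\to V$ such that each $f(t)$ occurs at position $t$ or between position $t$ and the cut.
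\end{lemma}

Fix $p$ and apply the lemma to the list of suppliers, cut after position $R$. By~\eqref{eq:suppliers}, we get a bijection $f:T_p\to I$ with
\[
b_{f(t)}\le b_{i_t}\ \text{ for red }t\qquad\text{and}\qquad c_{f(t)}\le c_{i_t}\ \text{ for blue }t.
\]
Next, apply it to the list of customers with its two parts exchanged, that is, to
\[
j_{R+1},\dots,j_{nN}\ \big|\ j_1,\dots,j_R.
\]
This cyclic shift maps $T_p$ to a residue class modulo $N$, and by~\eqref{eq:customers} the demands are non-increasing towards the cut from both sides. In terms of the original positions, we get a bijection $g:T_p\to J$ with $d_{g(t)}\le d_{j_t}$ for all $t\in T_p$.

Let $e'_t$ be the edge between $f(t)$ and $g(t)$ that has the color of $t$. Then $M_p=\{e'_t:t\in T_p\}$ is a feasible matching, so $\cost(M_p)\ge\OPT$. As all costs and demands are non-negative, we also have $\cost(e'_t)\le\cost(e_t)$. Summing over all classes and using~\eqref{eq:sorted}, we obtain
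\begin{equation}\label{eq:chain}
N\cdot\OPT\le\sum_{p=1}^N\cost(M_p)\le\sum_{t=1}^{nN}\cost(e_t)\le N\cdot\OPT.
\end{equation}
Hence \emph{every} $M_p$ has cost $\OPT$, and its incidence vector is an optimal integral vertex.

\paragraph{Running time.}
We find $(x,y)$ by linear programming and let $N$ be the product of its denominators, which has polynomially many bits. We do not write out the lists. If ties are broken by index, each list consists of at most $2n$ runs of equal entries, whose lengths are the red and blue degrees in $H$. Comparing $t$ with the endpoints of these runs tells us which values Lemma~\ref{lem:sampling} allows for $f(t)$ and for $g(t)$. So we obtain $M_1$ from two bipartite matching computations on $2n$ nodes each. This proves Theorem~\ref{thm:main}.

\subsection{Proof of the sampling lemma}\label{sec:lemma}

For $t\in T_p$, let $S_t\subseteq V$ be the set of elements that occur at position $t$ or between position $t$ and the cut. Let $U\subseteq T_p$ be non-empty. Wherever the cut lies, $S_{\min U}\cup S_{\max U}$ contains the entries at all positions from $\min U$ to $\max U$. These are at least $(|U|-1)N+1$ positions. No element occupies more than $N$ of them, so $|\bigcup_{t\in U}S_t|\ge|U|$. Hall's theorem gives an injective map $f$ with $f(t)\in S_t$ for all $t$, and it is bijective because $|T_p|=|V|$.\qed

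\subsection{Sufficient condition for integrality of all optimal vertices}\label{sec:all}

Theorem~\ref{thm:all} follows by checking that, for distinct values, neither the sorting nor the repair changes any edge.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $k=n$, then~\eqref{eq:budget} is redundant, and all vertices are integral by the Birkhoff--von Neumann theorem~\cite[Theorem~18.1]{Schrijver}. So let $k<n$, and run the construction on an arbitrary optimal vertex $(x,y)$. Combine the bijections of all classes into maps $f:[nN]\to I$ and $g:[nN]\to J$. Like the two lists, these maps take each value $N$ times. By~\eqref{eq:chain}, we have $\cost(e'_t)=\cost(e_t)$ for all $t$.

\emph{The edges $e_t$ are the edges of $H$, with multiplicities.} Of two edges of $H$ with the same color, neither has both a strictly larger unit cost and a strictly larger demand than the other. Otherwise, exchanging their customers would give a cheaper point of $P(k)$. So the edges of $H$ can be ordered such that their ends satisfy \eqref{eq:suppliers} and~\eqref{eq:customers} simultaneously. As the values are distinct, these conditions determine both lists.

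\emph{We have $g(t)=j_t$ for all $t$.} Both sides of $d_{g(t)}\le d_{j_t}$ have the same sum over $t$. So equality holds for every $t$, and the demands are distinct.

\emph{We have $f(t)=i_t$ for all $t$.} If $d_{j_t}>0$, this follows from $\cost(e'_t)=\cost(e_t)$. Suppose that some customer $j^*$ has demand zero, and let $Z=\{t:j_t=j^*\}$ be the set of remaining positions. If $H$ had a red edge at $j^*$, then one of its at least $N$ blue edges would end at another customer. That customer has positive demand and $b_i<c_i$ for all $i$, so exchanging the colors of the two edges would give a cheaper point of $P(k)$. Hence all positions in $Z$ are blue, and $c_{f(t)}\le c_{i_t}$ on $Z$. Since $f(t)=i_t$ outside $Z$, both sides have the same sum over $Z$. Thus $f(t)=i_t$ on $Z$ as well.

It follows that $M_1,\dots,M_N$ partition the edges of $H$. So $(x,y)$ is the average of $N$ integral points of $P(k)$. Being a vertex, it equals each of them.
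\end{proof}

\section{Extensions}\label{sec:extensions}

The proof of Theorem~\ref{thm:main} does not use that $b_i\le c_i$, nor that a customer has the same demand on red and on blue edges. It therefore gives the following more general statement.

\begin{theorem}\label{thm:general}
Let $b,c\in\mathbb{R}^I_{\ge0}$ and $d,d'\in\mathbb{R}^J_{\ge0}$ be arbitrary. Let the red edge between $i$ and $j$ cost $b_id'_j$ and the blue edge cost $c_id_j$. Then some optimal vertex of $P(k)$ is integral, and it can be found in polynomial time. The same holds if~\eqref{eq:budget} is required with equality.
\end{theorem}

\begin{proof}
Sort the red part of~\eqref{eq:customers} by $d'$ instead of $d$. Then~\eqref{eq:sorted} still holds, and Lemma~\ref{lem:sampling} gives $d'_{g(t)}\le d'_{j_t}$ for red $t$ and $d_{g(t)}\le d_{j_t}$ for blue $t$. So again $\cost(e'_t)\le\cost(e_t)$, and the rest of the proof is unchanged. If~\eqref{eq:budget} is an equation, then $R=kN$, and every $M_p$ has exactly $k$ red edges.
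\end{proof}

Here a customer's demand changes exactly when its supplier is upgraded. If customers and suppliers can be upgraded independently of each other, the LP need not have an integral optimum~\cite[Section~5.3]{ARWWZ}.

\end{document}
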